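\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Proof of a chaotic spin-glass phase in delayed pseudo-inverse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of $N$ Bernoulli maps with delayed pseudo-inverse couplings, for which
simulations indicate a chaotic spin-glass phase, is analyzed rigorously. For a small fixed
load $\alpha=P/N$, any coupling strength, any delay $\tau$ and a slope close enough to one,
we prove that there are at least $[c\ln(1/\alpha)]^{P/2}$ attractors, with probability
tending to one. Each has a macroscopic basin, at least $P$ positive Lyapunov exponents and
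an Edwards-Anderson parameter close to one, and each survives arbitrary noise below a fixed
strength per unit. The local map need not preserve signs. At strong coupling the number of
attractors is exponential in $N\tau$, which is the largest order possible for attractors
that resist noise.
\end{abstract}

\maketitle

The pseudo-inverse rule stores an extensive number of patterns in a network of Ising spins
\cite{pseudo}. Peleg, Zigzag, Kinzel and Kanter \cite{PZKK} replaced the spins by chaotic
maps with delayed interactions and observed attractors that are both chaotic and frozen.
From simulations with $30\le N\le60$ they estimated their number as $e^{AN}$ with
$A\approx0.2$. They suggested that this value may be universal, and asked whether the
phenomenon requires a sign-preserving local map. Later simulations of Duffing oscillators,
whose sign alternates in isolation, gave $A\approx0.27$ at a different load \cite{PKK}.

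Simulations cannot distinguish attractors from long transients, and to our knowledge no
proof of this phase has been given. Related counts are numerical \cite{CFV}, or
perturbative and concerned with fixed points \cite{MLP}. Rigorous work on globally coupled
expanding maps establishes several ergodic components for couplings without random
frustration \cite{ergodic}. The obstacle in the present model is that the dynamics is
discontinuous and expands in all $P$ pattern directions, while a trajectory has to be
confined for all times.

In this paper we prove that the phase exists in the model of Ref.~\cite{PZKK}, at small
finite load and weak expansion. We also prove that sign preservation is unnecessary, and
that $A$ can grow linearly with the delay. The attractors lie near corners of the polytope
in which the span of the patterns cuts the cube $[-1,1]^N$. The expansion drives the state
into a corner, and the jumps of the maps push it back.

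Several ideas are borrowed. Steps normal to violated constraints bring a state closer to
feasible points, as in the relaxation method \cite{MS}. Confinement to a polytope by resets
is familiar from spiking networks \cite{spiking}. Long vectors in a random polytope are the
solutions of the negative perceptron \cite{MZZ}. We find the corners by the second-moment
method used for perceptrons \cite{MZZ,APZ}, combined with planting \cite{ACO}. The main new
ingredient is a trapping inequality that holds for all delays and coupling strengths.

Section \ref{sec:model} defines the model and states the results. Section \ref{sec:trap}
shows that a corner traps the dynamics, and section \ref{sec:SG} counts the corners and
establishes the spin-glass properties. Growth with the delay is treated in section
\ref{sec:delay}, and section \ref{sec:concl} concludes.

\section{Model}\label{sec:model}

Let $P=\lfloor\alpha N\rfloor$, and let $\Xi$ be an $N\times P$ matrix of independent
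uniform signs. Its columns $\xi^\mu$ are the patterns, and its rows are denoted by $\xi_i$.
With $C=\Xi^T\Xi/N$, the coupling matrix $W=\Xi C^{-1}\Xi^T/N$ is the orthogonal projector
onto the span $E$ of the patterns. We put $Q=1-W$ and $L=\ln(1/\alpha)$. On $\mathbb R^N$
we use quantities per unit,
\[
\langle x,y\rangle=\frac1N\sum_i x_iy_i,\qquad \|x\|^2=\langle x,x\rangle,\qquad
\|x\|_1=\frac1N\sum_i|x_i| .
\]
Scalar functions act on each component. On $\mathbb R^P$ we use the ordinary product
$w\cdot w'$ and Euclidean length $|w|$. The dynamics is
\begin{equation}\label{dyn}
X_t=(1-\epsilon)\F(X_{t-1})+\epsilon W\F(X_{t-\tau})+\zeta_t,\qquad \F(x)=S(ax),
\end{equation}
where $a>1$ and $0<\epsilon\le1$. We call $S$ \emph{admissible} if $z-S(z)$ is a step
function, with finitely many steps in every bounded interval, and
\begin{equation}\label{adm}
S(z)=z\quad(|z|<1),\qquad |S(z)|\le\min\{1,|z|-\tfrac12\}\quad(|z|\ge1).
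\end{equation}
The model of Ref.~\cite{PZKK} has $\zeta_t=0$ and the admissible map
$S(z)=\sgn(z)(|z|\bmod1)$. Another admissible choice is
\begin{equation}\label{flip}
S(z)=\sgn(z)\left[(|z|\bmod\tfrac12)-\tfrac12\right]\qquad(|z|\ge1),
\end{equation}
which reverses the sign at every jump.

A point of phase space is a history $(X_{1-\tau},\dots,X_0)$. The distance between two
histories is the largest of the $\tau$ distances between their entries. A
\emph{$\delta$-orbit} is a solution of \eqref{dyn} with any noise satisfying
$\|\zeta_t\|\le\delta$ for all $t$. A \emph{$\delta$-trap} is a nonempty set of histories
that no $\delta$-orbit leaves. The \emph{attractor} of a bounded trap is the closure of the
set of limit points of the noise-free orbits that start in it. Traps at positive distance
from each other have disjoint attractors. An attractor may split further, which only
increases the count.

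As in Ref.~\cite{PZKK}, freezing is measured by $q_{EA}=N^{-1}\sum_i\phi_i$, where
$\phi_i=(\overline{X_i})^2/\overline{X_i^2}$. The bar is an average over any time window,
and $0/0=0$. The overlap of two vectors is the cosine of their angle.

\begin{theorem}\label{thm1}
There are absolute constants $\alpha_0,c>0$, with $c\ln(1/\alpha_0)>1$, such that the
following holds. Fix $0<\alpha\le\alpha_0$ and $a,\epsilon$ with
\begin{equation}\label{range}
0<a-1\le\alpha\,[1-a(1-\epsilon)],
\end{equation}
and put $\delta=10^{-4}(a-1)/L$. With probability tending to one as $N\to\infty$, for every
$\tau\ge1$ and every admissible $S$, the network has at least
\[
(cL)^{P/2}
\]
bounded $\delta$-traps at positive distance from each other. Each contains a ball whose
radius does not depend on $N$ or $\tau$. Moreover:
\begin{enumerate}
\item[(i)] In each trap the noise-free dynamics has at least $P$ Lyapunov exponents equal
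to a number $\lambda>0$, and topological entropy at least $P\lambda$. Almost no orbit is
asymptotically periodic.
\item[(ii)] Every $\delta$-orbit in these traps has $q_{EA}\ge1-2L^{-1/3}$.
\item[(iii)] All overlaps with the patterns are at most $2L^{-1/2}$ in absolute value. The
same bound holds between the states of two traps, for all but a fraction $o(1)$ of the
pairs of traps.
\end{enumerate}
\end{theorem}

Condition \eqref{range} holds whenever $1<a\le1+\alpha\epsilon/2$, so every coupling
strength is covered.

\begin{theorem}\label{thm2}
Fix $0<\alpha\le\alpha_0$, $1<a\le1+\alpha$ and $1-\delta/4\le\epsilon\le1$, with $\delta$
as above. With probability tending to one, for every $\tau$ and every admissible $S$, there
are at least
\[
\tau^{-1}(cL)^{P\tau/2}
\]
bounded $(\delta/2)$-traps at positive distance from each other. Each contains a ball as in
Theorem \ref{thm1} and has property (i). Any family of disjoint measurable
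$(\delta/2)$-traps has at most $(1+2/\delta)^{N\tau}$ members.
\end{theorem}

Property (i) holds in every bounded trap that contains a ball, so we prove it first. The
linearization is the usual one for Bernoulli networks \cite{Englert}. Put $b=a(1-\epsilon)$
and $J_t=aX_t-\F(X_t)$. Without noise,
\begin{equation}\label{affine}
X_t=bX_{t-1}+a\epsilon WX_{t-\tau}-K_t,\qquad
K_t=(1-\epsilon)J_{t-1}+\epsilon WJ_{t-\tau},
\end{equation}
and $K_t$ takes finitely many values in the trap. Since $b+a\epsilon>1$, the equation
$z^\tau=bz^{\tau-1}+a\epsilon$ has a root $z=e^\lambda>1$. Substitution shows that
\[
\ell_t=WX_t+a\epsilon\sum_{j=1}^{\tau-1}e^{\lambda(j-\tau)}WX_{t-j}
\qquad\text{obeys}\qquad \ell_t=e^\lambda\ell_{t-1}-WK_t .
\]
As $\ell_0$ is a linear map of the history onto $E$, this gives $P$ exponents equal to
$\lambda$.

By \eqref{affine}, there is a fixed distance such that two orbits staying within it up to
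time $T$ have the same $K_1,\dots,K_T$. Their values of $\ell_0$ then differ by
$O(e^{-\lambda T})$. So the histories in the trap that follow a given orbit this closely
have volume $O(e^{-P\lambda T})$. The trap has positive volume, so the number of
distinguishable orbit segments is at least of order $e^{P\lambda T}$. This is the entropy
bound.

Finally, an asymptotically periodic orbit has an eventually periodic sequence $K_t$. There
are countably many such sequences, and each determines $\ell_0$ because $\ell_t$ is bounded.
These orbits therefore form a null set. The same argument shows that almost every orbit
jumps infinitely often.

\section{Frozen States and Their Basins}\label{sec:trap}

This section is deterministic. Assume \eqref{range}, so that $0\le b<1$. Let $\sigma$ be a
number with
\begin{equation}\label{small}
\frac1{3L}\le\sigma^2\le\frac2{3L},\qquad \sigma\le10^{-4},\qquad \alpha\le\sigma^{20}.
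\end{equation}
The last two conditions follow from the first when $\alpha$ is small. Define
\[
r=10^{-2}\sigma^2,\qquad \gamma=10^{-6}\sigma^2,\qquad
\eta=\frac{a-1}{1-b}\le\alpha,\qquad g=1+\eta,\qquad \nu=\frac{\eta r}4 .
\]
We say that $E$ is \emph{spread} if
\begin{equation}\label{spread}
\|(|y|-\tfrac14)_+\|\le\sigma^3\qquad\text{for all }y\in E\text{ with }\|y\|\le2\sigma .
\end{equation}
A vector $v\in E$ with $0.99\sigma\le\|v\|\le1.01\sigma$ is a \emph{corner} if it has two
properties. First, there is a vector $\hat v$ with
\begin{equation}\label{margin}
\max_i|\hat v_i|\le1-\gamma,\qquad \|v-\hat v\|\le\nu/2 .
\end{equation}
Second, for all $d\in E$ with $\|d\|\le r$,
\begin{equation}\label{cage}
\langle v,d\rangle+4\|d\|^2\le\frac{r^2}4+\frac{\gamma}{4\alpha}\,\|(|v+d|-1)_+\|_1 .
\end{equation}
Thus a displacement of size $r$ either points towards the origin or takes many components
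out of the cube.

\begin{proposition}\label{prop:trap}
Let $E$ be spread and let $v$ be a corner. If a $\delta$-orbit has
$\|aX_s-\hat v\|\le\gamma\nu/4$ for $1-\tau\le s\le0$, then $\|aX_t-v\|\le3r$ for all
$t\ge1-\tau$.
\end{proposition}

To prove this, put $x_t=aX_t$ and $Y_t=S(x_t)$, so that $J_t=x_t-Y_t$. Equation \eqref{dyn}
becomes
\begin{equation}\label{xeq}
x_t=bY_{t-1}+(1-b)\Psi_t,\qquad \Psi_t=gWY_{t-\tau}+\frac{a\zeta_t}{1-b},
\end{equation}
and the last term has norm at most $\nu$ by the choice of $\delta$. Let $u_t$ be the
response to the same input in the absence of jumps,
\[
u_0=Y_0,\qquad u_t=bu_{t-1}+(1-b)\Psi_t .
\]
The difference $R_t=u_t-Y_t$ satisfies $R_0=0$ and $R_t=bR_{t-1}+J_t$. For a sequence
$\varphi_s$ define
\[
\B_t(\varphi)=\varphi_t+(1-b)\sum_{s=0}^{t-1}b^{t-s}\varphi_s .
\]
The weights are nonnegative and sum to at most $2$. If $\varphi_0=0$, then also
\begin{equation}\label{tele}
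\B_t(\varphi)=\sum_{s=1}^tb^{t-s}(\varphi_s-b^2\varphi_{s-1}).
\end{equation}
The effect of past jumps is measured by
\[
D_t=\sum_{s=1}^tb^{t-s}\left(\|x_s\|^2-\|Y_s\|^2\right),\qquad G_t=D_t+\B_t(\|R\|^2).
\]
By \eqref{adm}, each component satisfies
\begin{equation}\label{jump}
x^2-Y^2=(|x|-|Y|)(|x|+|Y|)\ge|J|/2 .
\end{equation}
In particular $D_t\ge0$ and $G_t\ge\|R_t\|^2$.

\begin{lemma}\label{lem:unit}
Let $f(z)=(|z|-\frac12)_+$. For arbitrary inputs $\Psi_s$,
\[
G_t\ge2\|R_t\|_1,\qquad
\|R_t\|_1\le5\max\{\|f(Y_0)\|_1,\|f(\Psi_1)\|_1,\dots,\|f(\Psi_t)\|_1\}.
\]
\end{lemma}

\begin{proof}
Consider a single unit; averaging over units then gives both bounds. Let
$\chi(z)=\Delta(2-\Delta)$, where $\Delta\in[0,1]$ is the distance from $z$ to
$2\mathbb Z$. This is an increasing concave function of $\Delta$, so $\chi$ is subadditive.
The function $\psi(z)=z^2+\chi(z)$ interpolates $z^2$ linearly between the even integers.
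Hence $\psi$ is convex, $\psi(0)=0$, and $\psi(z)\ge2|z|$.

We claim that $x^2-Y^2\ge\chi(J)$. By symmetry it suffices to consider $x\ge1$, where
$J\ge0$. If $J\le2$, then $x^2-Y^2=J(2x-J)\ge J(2-J)$. If $J>2$, then
$x^2-Y^2=J(J+2Y)\ge2(J-2)\ge\chi(J)$.

Now suppose that $G_{t-1}\ge\psi(R_{t-1})$, which is true for $t=1$. By \eqref{tele} and
convexity,
\begin{align*}
G_t&=bG_{t-1}+x_t^2-Y_t^2+R_t^2-b^2R_{t-1}^2\\
&\ge\psi(bR_{t-1})-b^2R_{t-1}^2+\chi(J_t)+R_t^2
=\chi(bR_{t-1})+\chi(J_t)+R_t^2\ge\psi(R_t).
\end{align*}
This proves the first bound.

At a jump, $f(x)-f(Y)\ge\max\{\frac12,|x|-1\}$. Therefore $|J|\le|x|+1\le5[f(x)-f(Y)]$.
Since $f$ is convex,
\[
|R_t|+5f(Y_t)\le b\,[\,|R_{t-1}|+5f(Y_{t-1})\,]+5(1-b)f(\Psi_t).
\]
Averaging over units and iterating gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
Consider the convex set
\[
\mathcal V=\{z:\ \|z-v\|\le r,\ \|Qz\|\le\nu\}.
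\]
We have $|S(z)-\hat v_i|\le(2/\gamma)|z-\hat v_i|$ for all real $z$, so $\|Y_s-v\|\le\nu$
for $s\le0$. It follows that $Y_0$ and $\Psi_1,\dots,\Psi_\tau$ lie in $\mathcal V$. Assume
that $\Psi_1,\dots,\Psi_t\in\mathcal V$, so that $u_0,\dots,u_t\in\mathcal V$ as well. We
show that $\Psi_{t+\tau}\in\mathcal V$.

\emph{Step 1: jumps have a small projection on $E$.} Note that
$f(z)\le(|z|-\frac14)_+^2$. By \eqref{spread}, every $z\in\mathcal V$ thus has
$\|f(z)\|_1\le(\sigma^3+\nu)^2\le4\sigma^6$. Lemma \ref{lem:unit} gives
\begin{equation}\label{sparse}
\|R_s\|_1\le20\sigma^6\qquad(s\le t).
\end{equation}
For $y\in E$ with $\|y\|=2\sigma$, condition \eqref{spread} gives
$\langle y,R\rangle\le\frac14\|R\|_1+\sigma^3\|R\|$. Maximizing over $y$ and squaring,
\[
\|WR\|^2\le\frac{\|R\|_1^2}{32\sigma^2}+\frac{\sigma^4}2\|R\|^2 .
\]
By \eqref{sparse}, $\|R_s\|_1^2-b^2\|R_{s-1}\|_1^2\le40\sigma^6\|J_s\|_1$. Together with
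\eqref{tele} and \eqref{jump} this gives $\B_t(\|R\|_1^2)\le80\sigma^6D_t$. Hence
\begin{equation}\label{WR}
\B_t(\|WR\|^2)\le3\sigma^4G_t\le\gamma G_t/4 .
\end{equation}

\emph{Step 2: jumps move the state towards $v$.} From \eqref{xeq},
\begin{align*}
\|Y_s-v\|^2={}&b\|Y_{s-1}-v\|^2+(1-b)\|\Psi_s-v\|^2-b(1-b)\|Y_{s-1}-\Psi_s\|^2\\
&-\left(\|x_s\|^2-\|Y_s\|^2\right)+2\langle v,J_s\rangle .
\end{align*}
Sum this identity with weights $b^{t-s}$. Put $h=WY_t$ and
$H=\|h-v\|^2=\|Y_t-v\|^2-\|QY_t\|^2$. We obtain
\[
H\le r^2-D_t+2\langle v,R_t\rangle-\|QY_t\|^2
-(1-b)\sum_{s=0}^{t-1}b^{t-s}\|Y_s-\Psi_{s+1}\|^2 .
\]
Since $Y_s=u_s-R_s$, and $\|Qu_s\|$ and $\|Q\Psi_{s+1}\|$ are at most $\nu$,
\[
\|QY_t\|^2\ge\|QR_t\|^2-2\nu\|R_t\|,\qquad
\|Y_s-\Psi_{s+1}\|^2\ge\|QR_s\|^2-4\nu\|R_s\| .
\]
By \eqref{margin} and Lemma \ref{lem:unit},
\begin{equation}\label{vR}
2|\langle v,R_t\rangle|\le2(1-\gamma)\|R_t\|_1+\nu\|R_t\|\le(1-\gamma)G_t+\nu\|R_t\| .
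\end{equation}
Inserting these bounds and $\|QR\|^2=\|R\|^2-\|WR\|^2$ gives
\[
H\le r^2-\gamma G_t+\B_t(\|WR\|^2)+4\nu\B_t(\|R\|).
\]
Now use \eqref{WR} and $4\nu\|R\|\le\frac\gamma4\|R\|^2+16\nu^2/\gamma$. The result is the
trapping inequality
\begin{equation}\label{fejer}
H\le r^2-\frac\gamma2G_t+\frac{32\nu^2}\gamma\le r^2-\frac\gamma2G_t+0.02\,\eta r^2 .
\end{equation}

\emph{Step 3: the expansion is compensated.} Let $d=Wu_t-v$. Then $\|d\|\le r$ and
$h-v=d-WR_t$, so $H\le2\|d\|^2+2G_t$. Since $v+d=Y_t+R_t-Qu_t$ and $Y_t$ lies in the cube,
\[
\|(|v+d|-1)_+\|_1\le\|R_t\|_1+\nu\le G_t/2+\nu .
\]
Also $|\langle v,R_t\rangle|\le G_t+\nu^2$ by \eqref{vR}. The corner property \eqref{cage}
therefore gives
\[
\langle v,h-v\rangle=\langle v,d\rangle-\langle v,R_t\rangle
\le-2H+\Big(5+\frac\gamma{8\alpha}\Big)G_t+0.26\,r^2 .
\]
We have $g^2-4g\eta\le1-2\eta$ and $\eta\le\alpha\le\min\{\gamma,r^2\}/100$. Consequently
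\begin{align*}
\|gh-v\|^2&=g^2H+2g\eta\langle v,h-v\rangle+\eta^2\|v\|^2\\
&\le(1-2\eta)H+0.4\,\gamma G_t+0.54\,\eta r^2\le(1-\eta)r^2,
\end{align*}
where the last step uses \eqref{fejer}. Thus $\|gh-v\|\le r-2\nu$. As $gh\in E$, equation
\eqref{xeq} gives $\Psi_{t+\tau}\in\mathcal V$, which closes the induction.

\emph{Step 4: the state stays near $v$.} By \eqref{margin} and \eqref{sparse},
\[
\|R_t\|^2=\langle R_t,u_t-v\rangle+\langle R_t,v-Y_t\rangle
\le(r+\nu)\|R_t\|+40\sigma^6 .
\]
Since $40\sigma^6\le r^2$ and $\nu\le r/4$, we get $\|R_t\|\le2r$. Finally
$x_t=u_t-bR_{t-1}$, so $\|x_t-v\|\le3r$.
\end{proof}

Let $U_v$ be the set of all histories reached by $\delta$-orbits from the initial ball of
Proposition \ref{prop:trap}. It is a bounded $\delta$-trap and contains a ball of radius
$\gamma\nu/(4a)$. If $\|v-v'\|\ge7r$, then $U_v$ and $U_{v'}$ are at distance at least
$r/a$.

\section{Spin Glass States}\label{sec:SG}

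Let $Z$ be a standard Gaussian variable. Let $M$ be a large absolute constant, which is
fixed in Lemma \ref{lem:plant} before $\alpha_0$ is chosen. Define $\sigma$ by
\[
\PP(\sigma|Z|>1-\gamma)=p:=M\alpha,\qquad \gamma=10^{-6}\sigma^2 .
\]
Then $\sigma^2L\to\frac12$ as $\alpha\to0$, so \eqref{small} holds for small $\alpha$.
Below, $\alpha$ is small and fixed, and ``with high probability'' refers to $N\to\infty$.

The extreme eigenvalues of $C$ tend to $(1\pm\sqrt\alpha)^2$ \cite{BY}. With high
probability, therefore,
\begin{equation}\label{C}
\|C-1\|_{\rm op}\le3\sqrt\alpha .
\end{equation}

\begin{lemma}\label{lem:spread}
With high probability $E$ is spread.
\end{lemma}

\begin{proof}
By \eqref{C} it suffices to consider $y=\Xi z$ with $|z|\le3\sigma$. For fixed $z$ put
$T_i=(|\xi_i\cdot z|-\frac14)_+$. Hoeffding's inequality gives
$\PP(T_i>s)\le2e^{-1/(288\sigma^2)}e^{-2s^2}$. Hence
$\EE e^{T_i^2}\le1+2e^{-1/(288\sigma^2)}\le e^{\sigma^6/8}$, and
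\[
\PP(\|T\|>\sigma^3/2)\le e^{-N\sigma^6/8}.
\]
The ball $|z|\le3\sigma$ has a net of mesh $\sigma^3/4$ with at most
$(25/\sigma^2)^P\le e^{N\sigma^6/16}$ points. Under \eqref{C} the function $z\mapsto\|T\|$
is $2$-Lipschitz. A union bound over the net completes the proof.
\end{proof}

\subsection{Number of Attractors}

Let $\omega$ be the uniform probability measure on the sphere $|w|=\sigma$ in
$\mathbb R^P$. Let $\Omega$ be the part of the sphere where
$\max_\mu|w_\mu|\le P^{-1/4}$; then $\omega(\Omega)\to1$. We say that row $i$
\emph{accepts} $w$ if $|\xi_i\cdot w|\le1-\gamma$. Let $\Omega_k$ be the set of
$w\in\Omega$ accepted by all but at most $k$ rows, and put $m=(1-p)^N$.

\begin{lemma}\label{lem:second}
There is a sequence $k=o(N)$ such that $\omega(\Omega_k)\ge me^{-o(N)}$ with high
probability. Moreover, with high probability two independent uniform points of $\Omega_k$
have absolute overlap above $\sigma$ with probability at most $e^{-\sigma^2P/8}$.
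\end{lemma}

\begin{proof}
We apply the central limit theorem, which is uniform over $w,w'\in\Omega$. A row accepts
$w$ with probability $1-p+o(1)$. It accepts two vectors of overlap $q$ with probability
$(1-p)^2+\Gamma(q)+o(1)$. Here $\Gamma(q)$ is the covariance of the indicators of
$|Z|>\kappa$ and $|Z'|>\kappa$, where $\kappa=(1-\gamma)/\sigma$ and $Z,Z'$ are standard
Gaussians of correlation $q$. By the Hermite expansion, $\Gamma$ is a power series in $q^2$
with nonnegative coefficients and $\Gamma(0)=0$. We claim that
\begin{equation}\label{Gamma}
\Gamma(q)\le-\frac\alpha8\ln(1-q^2).
\end{equation}
Define $q_0\in(0,1)$ by $\ln(1-q_0^2)=-8M$. For $|q|\ge q_0$ the claim follows from
$\Gamma\le p$. For $|q|\le q_0$ we use $\Gamma(q)\le(q/q_0)^2\Gamma(q_0)$ and
\[
\Gamma(q_0)\le\PP(|Z+Z'|>2\kappa)+\PP(|Z-Z'|>2\kappa)\le4e^{-\kappa^2/(1+q_0)} .
\]
Since $\kappa^2\sim2L$ as $\alpha\to0$, the last expression is at most $\alpha q_0^2/8$ for
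small $\alpha$. This proves \eqref{Gamma}.

As $(1-p)^2\ge\frac12$, it follows that
$(1-p)^2+\Gamma(q)\le(1-p)^2(1-q^2)^{-\alpha/4}$. The overlap of two uniform points has
density at most $\sqrt P(1-q^2)^{(P-3)/2}$. For any $k=o(N)$, summing over the exceptional
rows costs a factor $e^{o(N)}$. So for fixed $q_1\in[0,1)$,
\begin{equation}\label{pairs}
\EE\,(\omega\otimes\omega)\{(w,w')\in\Omega_k^2:|q|\ge q_1\}
\le m^2e^{o(N)}(1-q_1^2)^{P/4}.
\end{equation}

Also $\EE\,\omega(\Omega_0)=me^{o(N)}$. By \eqref{pairs} with $k=q_1=0$ and the
Paley-Zygmund inequality, the event
$\mathcal E=\{\omega(\Omega_0)\ge\frac12\EE\,\omega(\Omega_0)\}$ has probability
$e^{-o(N)}$. Let $\Delta$ be the least number of rows of $\Xi$ that must be changed to
reach $\mathcal E$. The bounded differences inequality \cite{McD} gives
$\PP(\mathcal E)\,\PP(\Delta\ge k)\le e^{-k^2/N}$. Thus $\Delta\le k$ with high probability
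for some $k=o(N)$, and in that case
$\omega(\Omega_k)\ge\frac12\EE\,\omega(\Omega_0)$. The last statement follows from
\eqref{pairs} with $q_1=\sigma$ and Markov's inequality.
\end{proof}

For $w\in\Omega$ write $v=\Xi w$. Call row $i$ \emph{tight} if
$1-2\gamma\le|v_i|\le1-\gamma$. Call $w$ \emph{good} if
\begin{enumerate}
\item[(a)] $\|(|v|-1+\gamma)_+\|\le\nu/2$;
\item[(b)] at most $\sigma^{2/3}N$ components have $|v_i|\le\sigma^{5/3}$;
\item[(c)] for every unit vector $\theta\perp w$, at least $10^7\alpha N$ tight rows have
$\sgn(v_i)\,\xi_i\cdot\theta\ge\frac13$.
\end{enumerate}

\begin{lemma}\label{lem:plant}
With high probability, the good points make up a fraction $1-o(1)$ of the measure of
$\Omega_k$.
\end{lemma}

\begin{proof}
Fix $w\in\Omega$ and a set $I$ of $k$ rows. Condition on the event that all rows outside
$I$ accept $w$. This event has probability $me^{o(N)}$, and the rows remain independent. We
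show that $w$ then fails to be good with probability at most $e^{-c_1N}$, where $c_1>0$
does not depend on $w$, $I$ or $N$. Summing over $I$ and integrating over $w$ bounds the
expected measure of the bad part of $\Omega_k$ by $me^{-c_1N+o(N)}$. Markov's inequality
and Lemma \ref{lem:second} then prove the lemma.

Only rows in $I$ contribute to (a), and they satisfy $\EE e^{v_i^2/(4\sigma^2)}\le\sqrt2$.
So (a) fails with probability at most $2^{k/2}e^{-N\nu^2/(16\sigma^2)}$. For large $N$, a
row outside $I$ has $|v_i|\le\sigma^{5/3}$ with probability at most $0.9\sigma^{2/3}$. So
(b) follows from Hoeffding's inequality.

For (c), the Gaussian tail gives
\[
p^{-1}\,\PP(1-2\gamma\le\sigma|Z|\le1-\gamma)\to e^{10^{-6}}-1>10^{-6}\qquad(\alpha\to0).
\]
Up to an exponentially small probability, the number $n_0$ of tight rows outside $I$ is
therefore at least $\frac12\cdot10^{-6}M\alpha N$. Given which rows are tight, these rows
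are independent and identically distributed.

We claim that for large $N$, uniformly in $w$ and $\theta$, a tight row satisfies
$\sgn(v_i)\,\xi_i\cdot\theta\ge\frac13$ with probability at least $\frac1{12}$. Take any
sequence of pairs $(w,\theta)$ with $N\to\infty$, and an unconditioned row $\xi$. At most
$P^{1/4}$ coordinates have $|\theta_\mu|>P^{-1/8}$. The squared mass of $w$ on them is at
most $P^{-1/4}$, so they contribute $o(1)$ to $\xi\cdot w$. On the remaining coordinates
Lindeberg's theorem applies jointly to the two sums, and their covariance tends to zero.
Along a subsequence, $(\xi\cdot w,\xi\cdot\theta)$ thus converges in law to
$(\sigma Z,V)$, with $V$ symmetric and independent of $Z$. The variable $\xi\cdot\theta$
has variance $1$ and fourth moment at most $3$. The Paley-Zygmund inequality gives
$\PP(V\ge\frac12)\ge\frac3{32}>\frac1{12}$, and the claim follows.

Apply the Vapnik-Chervonenkis inequality \cite{DGL} to the $n_0$ independent vectors
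$\sgn(v_i)\xi_i$. The probability that the empirical frequency of some half-space of
$\mathbb R^P$ differs from its probability by more than $s$ is at most
\[
8\left(\frac{en_0}{P+1}\right)^{P+1}e^{-n_0s^2/32}.
\]
Take $s=\frac1{24}$. Fix the absolute constant $M$ so large that, for all
$n_0\ge\frac12\cdot10^{-6}M\alpha N$, this bound is at most $e^{-P}$ and
$n_0/24\ge10^7\alpha N$. This proves (c).
\end{proof}

\begin{lemma}\label{lem:corner}
If \eqref{C} holds and $w$ is good, then $v=\Xi w$ is a corner.
\end{lemma}

\begin{proof}
The bounds on $\|v\|$ follow from \eqref{C}, and \eqref{margin} follows from (a). Let
$d\in E$ with $\|d\|\le r$. Write $d=\Xi z$ and $z=\beta w+\rho\theta$, where $\rho\ge0$
and $\theta\perp w$ is a unit vector. By \eqref{C}, we have $|z|\le2r$ and
$|\beta|\le\frac12$, and
\[
\langle v,d\rangle=w\cdot Cz\le\beta\sigma^2+\frac{r^2}8,\qquad
4\|d\|^2\le5r|z|\le\frac{\sigma^2}{20}(|\beta|+\rho).
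\]
For either sign of $\beta$, $\beta+\frac1{20}(|\beta|+\rho)\le2(\beta+\rho/3)_+$. Since
$6\sigma^2\gamma\le r^2/8$, it follows that
\[
\langle v,d\rangle+4\|d\|^2\le\frac{r^2}4+2\sigma^2(\beta+\rho/3-3\gamma)_+ .
\]
Each row counted in (c) has
$|v_i+d_i|\ge(1+\beta)(1-2\gamma)+\rho/3\ge1+\beta+\rho/3-3\gamma$. Hence
\[
\frac\gamma{4\alpha}\|(|v+d|-1)_+\|_1\ge2.5\,\sigma^2(\beta+\rho/3-3\gamma)_+ ,
\]
which proves \eqref{cage}.
\end{proof}

We can now count. By Lemmas \ref{lem:second} and \ref{lem:plant}, with high probability the
good points of $\Omega_k$ have measure at least $me^{-o(N)}\ge e^{-2MP}$. A spherical cap
$\{w':|w'-w|\le8r\}$ has measure at most $(8r/\sigma)^{P-1}\le\sigma^{P-1}$. Put
$c=e^{-4M}$ and $n=\lceil(cL)^{P/2}\rceil$, and take $\alpha_0$ small enough that $cL>1$.

Draw $2n$ of these good points independently and uniformly. Two of them are within
distance $8r$ with probability at most $\sigma^{P-1}e^{2MP}$, which is $o(1/n)$ because
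$\sigma^2\le2/(3L)$. The expected number of such close pairs is thus $o(n)$. By Lemma
\ref{lem:second}, the expected fraction of pairs with absolute overlap above $\sigma$ is
$o(1)$. Choose a sample in which both bounds hold, and delete one point from each close
pair.

At least $n$ good points remain. By \eqref{C}, their corners are at mutual distance at
least $7r$. The traps $U_v$ of section \ref{sec:trap} are those claimed in Theorem
\ref{thm1}. The choice of the corners involves neither $\tau$ nor $S$.

\subsection{Spin-Glass Phase}

It remains to prove (ii) and (iii). Along any $\delta$-orbit in $U_v$, the vector $x=aX$
satisfies $\|x-v\|\le3r$. For $v_i\ne0$,
\[
1-\phi_i=\min_{s\in\mathbb R}\overline{(1-sx_i)^2}\le\overline{(x_i-v_i)^2}\,/\,v_i^2 .
\]
Use this bound when $|v_i|>\sigma^{5/3}$, and use (b) for the other units. Then
\[
1-q_{EA}\le\sigma^{2/3}+9r^2\sigma^{-10/3}\le2L^{-1/3},
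\]
which is (ii).

Next, $|\langle v,\xi^\mu\rangle|=|(Cw)_\mu|\le P^{-1/4}+3\sqrt\alpha\,\sigma\le r$ for
large $N$. So $|\langle x,\xi^\mu\rangle|\le4r$, while $\|x\|\ge0.9\sigma$. If $w$ and $w'$
have absolute overlap at most $\sigma$, then
$|\langle v,v'\rangle|\le\sigma^3+3\sqrt\alpha\,\sigma^2$. The states of the two traps then
satisfy $|\langle x,x'\rangle|\le1.1\sigma^3$. In both cases the absolute overlap is at
most $2\sigma\le2L^{-1/2}$. This completes the proof of Theorem \ref{thm1}.

\section{Growth with the Delay}\label{sec:delay}

We now prove Theorem \ref{thm2}. Rewrite \eqref{dyn} as
\[
X_t=W\F(X_{t-\tau})+\zeta_t+(1-\epsilon)\left[\F(X_{t-1})-W\F(X_{t-\tau})\right].
\]
The last term has norm at most $2(1-\epsilon)\le\delta/2$. Along a $(\delta/2)$-orbit, each
of the $\tau$ subsequences $X_j,X_{j+\tau},X_{j+2\tau},\dots$ is therefore a $\delta$-orbit
of the network with $\epsilon=\tau=1$. That network satisfies \eqref{range}, so section
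\ref{sec:SG} provides $n\ge(cL)^{P/2}$ corners for it, at mutual distance at least $7r$.

Choose any word $(v_1,\dots,v_\tau)$ of these corners. Start subsequence $j$ in the initial
ball of $v_j$, and collect all histories reached by $(\delta/2)$-orbits. This set is a trap
containing a ball. By Proposition \ref{prop:trap}, each of its histories is within $3r/a$
of a cyclic shift of $(v_1,\dots,v_\tau)/a$. Words that are not cyclic shifts of each other
thus give traps at distance at least $r/a$. There are at least $n^\tau/\tau$ classes of
words, and property (i) was proved in section \ref{sec:model}.

For the upper bound, fix one history in a trap. The map from
$(\zeta_1,\dots,\zeta_\tau)$ to $(X_1,\dots,X_\tau)$ preserves Lebesgue measure, since
$X_t-\zeta_t$ depends only on earlier noise. The trap therefore contains a set with the
volume of a product of $\tau$ balls of radius $\delta/2$. As $|\F|\le1$, this set lies in
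the product of the $\tau$ balls of radius $1+\delta/2$ about the origin. Comparing volumes
gives the bound $(1+2/\delta)^{N\tau}$.

\section{Conclusions}\label{sec:concl}

The delayed pseudo-inverse network of Bernoulli maps has a chaotic spin-glass phase. Its
exponentially many attractors confine trajectories for all times, also under noise of
finite strength per unit. The number of attractors per pattern dimension, at least
$\sqrt{c\ln(1/\alpha)}$, diverges at small load.

Both theorems apply to the sign-reversing map \eqref{flip}, so sign preservation is not
needed. At strong coupling the exponent $A$ is at least $\frac12\alpha\tau\ln(cL)$. No
single value of $A$, such as $0.2$, can therefore hold throughout the model.

The constant $\alpha_0$ obtained here is extremely small, and the proof does not reach the
simulated values $\alpha=0.5$, $a=1.1$ or the Mackey-Glass network. We have also not shown
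that random initial conditions reach the attractors constructed here, or that their
overlaps with the patterns are as small as $N^{-1/2}$. Whether the frozen states seen at
$\alpha=0.5$ are attractors or very long transients remains open.

\end{document}
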